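\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\L}{\mathrm{L}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title[$\L^p$ estimates for an entangled form]{A short proof of the $\L^p$ estimates for a singular entangled quadrilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Durcik's estimates for the entangled quadrilinear form in the whole range $2<p_j\leq\infty$. One integration by parts, against a weight built from maximal functions, replaces trees, stopping times and interpolation.
\end{abstract}
\maketitle

\section{Introduction}
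Evaluating four functions on $\R^2$ at the corners of a rectangle, one obtains their {\em entangled} product
\begin{align*}
\F(F_1,F_2,F_3,F_4)(x,y,x',y'):=F_1(x,y)F_2(x',y)F_3(x',y')F_4(x,y'),
\end{align*}
which we abbreviate to $\F$. Let $m$ be a smooth function on $\R^2\setminus\{0\}$ with\footnote{The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends at most on the constants in \eqref{symbol} and on any parameters shown as subscripts. Our Fourier transform is $\widehat f(\zeta)=\int f(x)e^{-2\pi i x\cdot\zeta}dx$.}
\begin{align}\label{symbol}
|\partial^\beta m(\xi,\eta)|\lesssim(|\xi|+|\eta|)^{-|\beta|},\qquad 0\leq|\beta|\leq 13.
\end{align}
The subject of this note is the form
\begin{align*}
\Lambda(F_1,F_2,F_3,F_4):=\int_{\R^2}\widehat{\F}(\xi,\eta,-\xi,-\eta)m(\xi,\eta)\,d\xi d\eta.
\end{align*}
Durcik bounded it on $\L^4\times\L^4\times\L^4\times\L^4$ in \cite{D:L4} and then obtained the following theorem in \cite{D:Lp}. We give a simpler, self-contained proof.

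\begin{theorem}\label{thm:main}
Let $2<p_1,p_2,p_3,p_4\leq\infty$ and $\sum_{j=1}^4 1/p_j=1$. Then for all Schwartz functions $F_j$ on $\R^2$,
\begin{align*}
|\Lambda(F_1,F_2,F_3,F_4)|\lesssim_{(p_j)}\prod_{j=1}^4\|F_j\|_{\L^{p_j}(\R^2)}.
\end{align*}
\end{theorem}

With $B$ ranging over open discs, put
\begin{align*}
\M F(z):=\sup_{B\ni z}\Big(\frac1{|B|}\int_B|F|^2\Big)^{1/2}.
\end{align*}
The Hardy--Littlewood maximal theorem says that $\M$ is bounded on $\L^p$ for $2<p\leq\infty$ and is of weak type $(2,2)$. So Theorem \ref{thm:main}, with the cases $p_j=\infty$ included, follows from H\"older's inequality and the next estimate.

\begin{theorem}\label{thm:max}
For all Schwartz functions $F_j$ on $\R^2$,
\begin{align}\label{est:max}
|\Lambda(F_1,F_2,F_3,F_4)|\lesssim\int_{\R^2}\M F_1\,\M F_2\,\M F_3\,\M F_4.
\end{align}
\end{theorem}

To describe the model to which we reduce \eqref{est:max}, write $[f]_t:=t^{-n}f(\cdot/t)$ for a function $f$ on $\R^n$, and let
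$$g(x):=e^{-\pi x^2},\qquad h:=g'.$$
Points of the upper half space $\R^3_+$ are denoted by $(z,t)$, where $z=(p,q)$ and $t>0$. For $u,v\in\R$ set
\begin{align*}
L_{u,v}(z,t):=\F*[g\otimes h\otimes g\otimes h]_t(p,q,p+tu,q+tv).
\end{align*}
By a Fourier expansion of $m$, given in Section \ref{sec:complete}, it is enough to bound the integral of $|L_{u,v}|$ against $dz\,dt/t$, and a polynomial loss in $u,v$ is allowed.

We recall where these estimates come from. The case $F_4=1$ of $\Lambda$ is the twisted paraproduct, which arose in the work of Demeter and Thiele \cite{DeT}. Kova\v{c} \cite{K:tp} bounded it, along with a dyadic model of $\Lambda$, by alternating a telescoping identity with the Cauchy--Schwarz inequality. In \cite{D:L4} this scheme was transferred to the continuous setting with the help of Gaussians. To move away from $\L^4$, the paper \cite{D:Lp} localizes the scheme to convex trees of dyadic squares. It measures the boundary of a tree, estimates two kinds of errors created by that boundary, sums over the trees by a stopping time argument, and interpolates the resulting restricted type bounds. Durcik, Slav\'ikov\'a and Thiele \cite{DST} later proved sparse bounds for general forms with cubical structure, again by way of trees. For smooth enough $m$ their result implies Theorem \ref{thm:max}, so it is only the proof that we claim as new. Trees and stopping times are also the means of localization in the recent papers \cite{DFR} and \cite{LLWW} on related forms.

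Our proof does not decompose the upper half space. At the point $(z,t)$ we divide $F_j$ by $M_j(z,t)$, the supremum of its quadratic averages over discs containing $B(z,t)$, and we compensate by the weight $W=M_1M_2M_3M_4$. We write the telescoping identity as a pointwise formula for a divergence and integrate by parts. The error terms involve $\nabla M_j$. Since $M_j$ decreases when the disc $B(z,t)$ grows, its whole gradient is controlled by $-\partial_tM_j$. Hence the errors are bounded by a multiple of $-\partial_tW$, and integration in $t$ produces the right-hand side of \eqref{est:max}. A second saving comes from adding the identities for all pairs $F_i,F_j$. The unwanted terms then add up to a square, so that telescoping is needed only once. Besides elementary Fourier analysis and the maximal theorem, we use only Rademacher's theorem and the divergence theorem for Lipschitz vector fields.

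Several ingredients are borrowed. The combination of telescoping and positivity is due to Kova\v{c} \cite{K:tp}, and Lemma \ref{lemma:box} is a version of the box estimate in \cite{K:tp,D:Lp}. Domination of shifted bumps by wider Gaussians is taken from \cite{D:L4}, and the expansion of $m$ from Durcik and Thiele \cite{DuT}. The heat equation is a known source of such telescoping identities, see for instance \cite{K:density}, and an integration by parts on a tree appears in \cite{LLWW}. Quantities like $M_j$ serve in \cite{D:Lp,DST} to select the trees. Using them as weights imitates a device from martingale theory, where squared increments are divided by the running maximum; see Garsia \cite{G} and Burkholder \cite{B}. It can also be viewed as an averaged form of Green's theorem on sawtooth regions, as used by Fefferman and Stein \cite{FS}.

Finally, although Theorem \ref{thm:main} no longer depends on them, the generalized restricted type estimates of \cite{D:Lp} can be recovered by changing the weight. We show this in Section \ref{sec:restricted}.

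\section{Weighted telescoping}\label{sec:tel}
In this section and the next, $F_1,\dots,F_4$ are nonzero real-valued elements of $\L^2(\R^2)\cap\L^\infty(\R^2)$. Let $B(z,t)$ be the open disc with center $z$ and radius $t$. Define
\begin{align*}
M_j(z,t):=\sup_{B\supseteq B(z,t)}\Big(\frac1{|B|}\int_BF_j^2\Big)^{1/2},\qquad
W:=\prod_{j=1}^4M_j,\qquad W_0:=\prod_{j=1}^4\M F_j.
\end{align*}
Then $0<W(z,t)\leq W_0(z)<\infty$, and $W_0$ is integrable because $\M$ is bounded on $\L^4$. The operators $\nabla$ and $\dv$ act in all three variables $(p,q,t)$.

\begin{lemma}\label{lemma:weight}
For any two points of $\R^3_+$,
\begin{align}\label{doubling}
M_j(z,t)\leq\Big(1+\frac{|z-z'|+|t-t'|}{t}\Big)M_j(z',t').
\end{align}
In particular, $\log M_j$ is locally Lipschitz. Almost everywhere we have
\begin{align}\label{gradient}
W\sum_{j=1}^4|\nabla\log M_j|\leq-2\,\partial_tW.
\end{align}
\end{lemma}
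\begin{proof}
Let $d:=|z-z'|+|t-t'|$. If a disc contains $B(z,t)$, then increasing its radius by $d$ gives a disc which contains $B(z',t')$. The area grows by a factor of at most $(1+d/t)^2$, and \eqref{doubling} follows.

For a unit vector $e\in\R^2$ and $s>0$ we have $B(z+se,t+s)\supseteq B(z,t)$, so $M_j(z+se,t+s)\leq M_j(z,t)$. At a point of differentiability this gives $e\cdot\nabla_zM_j+\partial_tM_j\leq0$ for every $e$, that is, $|\nabla_zM_j|\leq-\partial_tM_j$. Thus $|\nabla\log M_j|\leq-2\,\partial_t\log M_j$. Sum in $j$ and multiply by $W$.
\end{proof}

The functions $M_j$ control entangled averages at all scales above $t$. Put $\vartheta(x):=e^{-x^2}$, so that $g,|h|\lesssim\vartheta$.

\begin{lemma}\label{lemma:box}
For $s\geq t$ and $i,j,k,l\in\{1,2,3,4\}$,
\begin{align*}
|\F(F_i,F_j,F_k,F_l)|*[\vartheta\otimes\vartheta\otimes\vartheta\otimes\vartheta]_s(p,q,p,q)\lesssim(M_iM_jM_kM_l)(z,t).
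\end{align*}
\end{lemma}
\begin{proof}
Separate $F_i(x,y)F_k(x',y')$ from $F_j(x',y)F_l(x,y')$ by the Cauchy--Schwarz inequality. Both resulting integrals factor, and we get the product of $(F_r^2*[\vartheta\otimes\vartheta]_s(z))^{1/2}$ over $r=i,j,k,l$. Moreover,
\begin{align}\label{annuli}
F_r^2*[\vartheta\otimes\vartheta]_s(z)\leq\sum_{n\geq1}\frac{e^{-(n-1)^2}}{s^2}\int_{B(z,ns)}F_r^2\leq\pi M_r(z,t)^2\sum_{n\geq1}n^2e^{-(n-1)^2},
\end{align}
and the last series converges.
\end{proof}

Fix a parameter $\alpha\geq1$, which we suppress in the notation. For $i,j\in\{1,2,3,4\}$ and $\phi_1,\dots,\phi_4\in\{g,h\}$ let
\begin{align*}
\Theta^{ij}_{\phi_1,\phi_2,\phi_3,\phi_4}(z,t):=\F(F_i,F_j,F_j,F_i)*\big([\phi_1]_{\alpha t}\otimes[\phi_2]_t\otimes[\phi_3]_{\alpha t}\otimes[\phi_4]_t\big)(p,q,p,q).
\end{align*}
These functions are smooth on $\R^3_+$. Since $[\vartheta]_t\leq\alpha[\vartheta]_{\alpha t}$, Lemma \ref{lemma:box} with $s=\alpha t$ gives
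\begin{align}\label{size}
|\Theta^{ij}_{\phi_1,\phi_2,\phi_3,\phi_4}|\lesssim\alpha^2M_i^2M_j^2.
\end{align}
We single out three of them and introduce the matching weight:
\begin{align*}
A_{ij}:=\Theta^{ij}_{g,g,g,g},\qquad X_{ij}:=\Theta^{ij}_{h,g,h,g},\qquad Y_{ij}:=\Theta^{ij}_{g,h,g,h},\qquad w_{ij}:=\frac{W}{M_i^2M_j^2}.
\end{align*}
Each $Y_{ij}$ is nonnegative, because
\begin{align}\label{Ysquare}
Y_{ij}=\int_{\R^2}\Big(\int_\R F_i(x,y)F_j(x',y)[h]_t(q-y)\,dy\Big)^2[g]_{\alpha t}(p-x)[g]_{\alpha t}(p-x')\,dxdx'.
\end{align}
The following estimate is the main step of the proof.

\begin{proposition}\label{prop:tel}
For every $\alpha\geq 1$,
\begin{align*}
\sum_{i,j=1}^4\int_{\R^3_+}w_{ij}Y_{ij}\,dz\frac{dt}t\lesssim\alpha^3\int_{\R^2}W_0.
\end{align*}
\end{proposition}
\begin{proof}
The Gaussian satisfies $s\,\partial_x[g]_s=[h]_s$ and the heat equation $s^2\partial_x^2[g]_s=2\pi s\,\partial_s[g]_s$. By the Leibniz rule,
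\begin{align*}
(s^2\partial_p^2-2\pi s\,\partial_s)\big([g]_s(p-x)[g]_s(p-x')\big)=2\,[h]_s(p-x)[h]_s(p-x').
\end{align*}
We use this in the variable $p$ with $s=\alpha t$ and in the variable $q$ with $s=t$. As $s\partial_s=t\partial_t$ in both cases, we obtain
\begin{align}\label{div}
\frac2t(X_{ij}+Y_{ij})=\dv V_{ij},\qquad V_{ij}:=\big(\alpha^2t\,\partial_pA_{ij},\ t\,\partial_qA_{ij},\ -2\pi A_{ij}\big).
\end{align}
Expanding the square below, we see that
\begin{align*}
\sum_{i,j=1}^4\frac{X_{ij}}{M_i^2M_j^2}=\int_{\R^2}\Big(\sum_{i=1}^4\frac1{M_i(z,t)^2}\int_\R F_i(x,y)F_i(x,y')[h]_{\alpha t}(p-x)\,dx\Big)^2&\\
[g]_t(q-y)[g]_t(q-y')\,dydy'&\geq0.
\end{align*}
So after multiplying \eqref{div} by $w_{ij}$ and summing, we may drop the terms $X_{ij}$:
\begin{align}\label{pointwise}
\frac2t\sum_{i,j}w_{ij}Y_{ij}\leq\sum_{i,j}w_{ij}\dv V_{ij}=\sum_{i,j}\big(\dv(w_{ij}V_{ij})-\nabla w_{ij}\cdot V_{ij}\big)\quad\text{a.e.}
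\end{align}

We have $\alpha t\,\partial_pA_{ij}=\Theta^{ij}_{h,g,g,g}+\Theta^{ij}_{g,g,h,g}$ and $t\,\partial_qA_{ij}=\Theta^{ij}_{g,h,g,g}+\Theta^{ij}_{g,g,g,h}$, so \eqref{size} gives $|V_{ij}|\lesssim\alpha^3M_i^2M_j^2$. Also $|\nabla w_{ij}|\leq3w_{ij}\sum_k|\nabla\log M_k|$, since $w_{ij}$ is a product of powers of the $M_k$ with exponents in $\{1,-1,-3\}$. Together with \eqref{gradient} this shows
\begin{align}\label{twobounds}
|w_{ij}V_{ij}|\lesssim\alpha^3W_0,\qquad|\nabla w_{ij}\cdot V_{ij}|\lesssim\alpha^3(-\partial_tW).
\end{align}
Now integrate \eqref{pointwise} over a cylinder $\Omega=B(0,R)\times(a,b)$ with $0<a<b<\infty$. The fields $w_{ij}V_{ij}$ are Lipschitz on $\overline\Omega$, so the divergence theorem and \eqref{twobounds} yield
\begin{align*}
\sum_{i,j}\int_\Omega w_{ij}Y_{ij}\,dz\frac{dt}t\lesssim\alpha^3\Big(\int_{\R^2}W_0+b\int_{|z|=R}W_0\,d\sigma+\int_{\R^2}\int_a^b(-\partial_tW)\,dtdz\Big),
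\end{align*}
where $\sigma$ is arc length. The third term is at most $\int W(z,a)\,dz\leq\int W_0$. The second tends to zero along some sequence $R\to\infty$, because $W_0$ is integrable. We pass to the limit along this sequence and then let $a\to0$ and $b\to\infty$, using monotone convergence on the left.
\end{proof}

\section{Model estimate}\label{sec:model}
We now bound $L_{u,v}$. The shift $u$ will be absorbed by the wider Gaussian $[g]_{\alpha t}$, and the shift $v$ by \eqref{doubling}.

\begin{proposition}\label{prop:model}
For $u,v\in\R$ and $\alpha:=2+|u|+|v|$,
\begin{align*}
\int_{\R^3_+}|L_{u,v}|\,dz\frac{dt}t\lesssim\alpha^7\int_{\R^2}W_0.
\end{align*}
\end{proposition}
\begin{proof}
For $s\in\R$ and $|c|\leq\alpha$ we have
\begin{align}\label{shift}
(s/\alpha)^2\leq2\alpha^{-2}\big((s+c)^2+c^2\big)\leq(s+c)^2+2,
\end{align}
and hence $[g]_t(\cdot+tc)\lesssim\alpha[g]_{\alpha t}$. Taking $c=0$ and $c=u$, we get
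\begin{align*}
|L_{u,v}(z,t)|\lesssim\alpha^2\int_{\R^2}&\Big|\int_\R F_1(x,y)F_2(x',y)[h]_t(q-y)\,dy\Big|\\
\times&\Big|\int_\R F_4(x,y')F_3(x',y')[h]_t(q+tv-y')\,dy'\Big|\\
\times&\,[g]_{\alpha t}(p-x)[g]_{\alpha t}(p-x')\,dxdx'.
\end{align*}
Put $z':=(p,q+tv)$. By \eqref{Ysquare} and the Cauchy--Schwarz inequality, the right-hand side is at most $\alpha^2Y_{12}(z,t)^{1/2}Y_{43}(z',t)^{1/2}$.

The weights $w_{12}=M_3M_4/(M_1M_2)$ and $w_{43}=M_1M_2/(M_3M_4)$ are reciprocal. By \eqref{doubling}, each $M_j$ changes by a factor of at most $1+|v|\leq\alpha$ between $(z,t)$ and $(z',t)$. Therefore $1\leq\alpha^4w_{12}(z,t)w_{43}(z',t)$, and so
\begin{align}\label{Lpointwise}
|L_{u,v}(z,t)|\lesssim\alpha^4\big((w_{12}Y_{12})(z,t)+(w_{43}Y_{43})(z',t)\big).
\end{align}
For fixed $t$ the map $z\mapsto z'$ is a translation. It remains to integrate \eqref{Lpointwise} and apply Proposition \ref{prop:tel}.
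\end{proof}

\section{Completing the proof of Theorem \ref{thm:max}}\label{sec:complete}
\begin{proof}[Proof of Theorem \ref{thm:max}]
Passing to the real or imaginary part does not increase $\M F_j$, so we may take the $F_j$ real-valued, and also nonzero. Write $\zeta=(\xi,\eta)$ and
$$m=\eta^2|\zeta|^{-2}m+\xi^2|\zeta|^{-2}m.$$
Interchanging the two coordinates of the plane turns the second summand into a symbol of the first kind. It replaces $(F_1,F_2,F_3,F_4)$ by the transposes of $(F_1,F_4,F_3,F_2)$, which does not change the right-hand side of \eqref{est:max}. We therefore treat only the form $\Lambda'$ with symbol $m':=\eta^2|\zeta|^{-2}m$.

Fix a smooth radial function $\chi\geq0$, supported in $\{1\leq|\zeta|\leq2\}$, with $\int_0^\infty\chi(t\zeta)\,dt/t=1$ for $\zeta\neq0$. Define $\mu_t$ by
\begin{align*}
\widehat{\mu_t}(\zeta):=m(\zeta/t)\,\chi(\zeta)\,\frac{e^{2\pi|\zeta|^2}}{4\pi^2|\zeta|^2}.
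\end{align*}
This function is supported in a fixed annulus, and by \eqref{symbol} its derivatives of order at most $13$ are bounded uniformly in $t$. Hence $|\mu_t(u,v)|\lesssim(2+|u|+|v|)^{-13}$. Since $|\widehat g(\xi)\widehat h(\eta)|^2=4\pi^2\eta^2e^{-2\pi|\zeta|^2}$, we have
\begin{align}\label{expansion}
m'(\zeta)\chi(t\zeta)=\int_{\R^2}\mu_t(u,v)\,e^{-2\pi it(u\xi+v\eta)}\,|\widehat g(t\xi)\widehat h(t\eta)|^2\,dudv.
\end{align}
Plancherel's theorem gives
\begin{align*}
\int_\R[h]_t(q-y)[h]_t(q+tv-y')\,dq=\int_\R|\widehat h(t\eta)|^2e^{-2\pi i\eta(y-y'+tv)}\,d\eta,
\end{align*}
and the same holds for $g$ in the variable $p$. Integrating the product of these two identities against $\F$, we find
\begin{align*}
\int_{\R^2}L_{u,v}(z,t)\,dz=\int_{\R^2}\widehat{\F}(\zeta,-\zeta)\,e^{-2\pi it(u\xi+v\eta)}\,|\widehat g(t\xi)\widehat h(t\eta)|^2\,d\zeta.
\end{align*}
Now multiply \eqref{expansion} by $\widehat{\F}(\zeta,-\zeta)$ and integrate against $d\zeta\,dt/t$. As $\widehat{\F}(\zeta,-\zeta)m'(\zeta)$ is integrable, Fubini's theorem applies and shows
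\begin{align}\label{reduction}
|\Lambda'(F_1,F_2,F_3,F_4)|\lesssim\int_{\R^2}(2+|u|+|v|)^{-13}\int_{\R^3_+}|L_{u,v}|\,dz\frac{dt}t\,dudv.
\end{align}
By Proposition \ref{prop:model}, this is at most a constant times $\int W_0$. Theorem \ref{thm:max} is proved, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Restricted type estimates}\label{sec:restricted}
This section is a supplement and is not used above. Suppose that $m$ is integrable in addition to \eqref{symbol}; no constant will depend on $\|m\|_{\L^1}$. For $F_j\in\L^2\cap\L^\infty$ we have $\F\in\L^1(\R^4)$ by the Cauchy--Schwarz inequality. Thus $\Lambda$ is defined for such functions, and \eqref{reduction} and both theorems hold for them with the same proofs.

The truncated forms of \cite{D:Lp} are of this kind. Their symbols are $\int_{2^{-N}}^{2^N}c_t\,\kappa(t\zeta)\,dt/t$, where $|c_t|\leq1$, $\kappa(0)=0$, and the derivatives of $\kappa$ up to order $20$ decay rapidly, uniformly in the parameters. So \cite[Theorem 2]{D:Lp} is already covered, and \cite[Theorem 3]{D:Lp} is a case of the following statement.

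\begin{theorem}\label{thm:restricted}
Let $m$ be integrable and satisfy \eqref{symbol}. Let $E_1,\dots,E_4\subseteq\R^2$ have finite positive measures, of which $|E_k|$ is the largest. There is a set $E_k'\subseteq E_k$ with $|E_k'|\geq|E_k|/2$ for which the following holds. If $|F_j|\leq\1_{E_j}$ for every $j$ and $F_k$ vanishes outside $E_k'$, then
\begin{align*}
|\Lambda(F_1,F_2,F_3,F_4)|\lesssim|E_k|^{-1}\prod_{j=1}^4|E_j|^{1/2}\leq\prod_{j=1}^4|E_j|^{\gamma_j}
\end{align*}
for all $\gamma_j\leq1/2$ with $\sum_j\gamma_j=1$.
\end{theorem}
\begin{proof}
First let the $F_j$ be as in Section \ref{sec:tel}, and put $P:=\prod_j\|F_j\|_{\L^2}$. If $W_0(z)>s$, then $\M F_j(z)>(s/P)^{1/4}\|F_j\|_{\L^2}$ for some $j$. Hence
\begin{align}\label{weak}
|\{W_0>s\}|\lesssim(P/s)^{1/2}.
\end{align}
We claim that if one of the $F_j$ vanishes on the open set $H:=\{W_0>1\}$, then
\begin{align}\label{claim}
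\int_{\R^3_+}|L_{u,v}|\,dz\frac{dt}t\lesssim\alpha^{10}P^{1/2},\qquad\alpha=2+|u|+|v|.
\end{align}

To treat the region $\{W\leq1\}$, let $\omega:=(1+W)^{-3/4}$ and $\Phi(s):=s(1+s)^{-3/4}$. Inequality \eqref{pointwise} remains true with $\omega w_{ij}$ in place of $w_{ij}$. Since $|\nabla\log\omega|\leq\sum_j|\nabla\log M_j|$ and $\omega\leq4\Phi'(W)$, the bounds \eqref{twobounds} become
\begin{align*}
|\omega w_{ij}V_{ij}|\lesssim\alpha^3\Phi(W_0),\qquad|\nabla(\omega w_{ij})\cdot V_{ij}|\lesssim\alpha^3\big(-\partial_t\Phi(W)\big).
\end{align*}
Thus Proposition \ref{prop:tel} holds with $\omega w_{ij}$ on the left and $\Phi(W_0)$ on the right. Multiply \eqref{Lpointwise} by $\omega(z,t)$, which is at most $\alpha^3\omega(z',t)$ by \eqref{doubling}, and integrate. This gives
\begin{align*}
\int_{\{W\leq1\}}|L_{u,v}|\,dz\frac{dt}t\lesssim\int_{\R^3_+}\omega|L_{u,v}|\,dz\frac{dt}t\lesssim\alpha^{10}\int_{\R^2}\Phi(W_0)\lesssim\alpha^{10}P^{1/2},
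\end{align*}
where the last step uses $\Phi(s)\leq\min(s,s^{1/4})$ and \eqref{weak}.

If $W(z,t)>1$, then $B(z,t)\subseteq H$, so the distance $d$ from $z$ to $\R^2\setminus H$ is at least $t$. Comparing $z$ with a nearest point of $\R^2\setminus H$ in \eqref{doubling}, we get $W(z,t)\leq(2d/t)^4$. By \eqref{shift}, each of the four bumps in $L_{u,v}$, shifted or not, is dominated by a multiple of $\alpha[\vartheta]_{\alpha t}$. We argue as in Lemma \ref{lemma:box} with $s=\alpha t$. For the function which vanishes on $H$, only the terms with $n>d/(\alpha t)$ occur in \eqref{annuli}, and the series is then $\lesssim(\alpha t/d)^{10}$. Therefore
$$|L_{u,v}(z,t)|\lesssim\alpha^4(\alpha t/d)^5W(z,t)\lesssim\alpha^9\,t/d.$$
Integration over $0<t\leq d$ and $z\in H$ gives $\alpha^9|H|\lesssim\alpha^9P^{1/2}$. This proves \eqref{claim}. By \eqref{reduction} and its transposed version, $|\Lambda|\lesssim P^{1/2}$ under the same hypothesis.

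Now let $\lambda:=C|E_k|^{-2}\prod_j|E_j|^{1/2}$ and $E_k':=E_k\setminus\{\prod_j\M\1_{E_j}>\lambda\}$. If the absolute constant $C$ is large, then \eqref{weak} for the functions $\1_{E_j}$ shows $|E_k'|\geq|E_k|/2$. Given $F_j$ as in the theorem, which we may take real-valued and nonzero, the tuple $(F_1/\lambda,F_2,F_3,F_4)$ satisfies the hypothesis of \eqref{claim}. Consequently
$$|\Lambda(F_1,F_2,F_3,F_4)|\lesssim\lambda^{1/2}\prod_{j=1}^4|E_j|^{1/4}=C^{1/2}|E_k|^{-1}\prod_{j=1}^4|E_j|^{1/2}.$$
The second inequality of the theorem holds because $\prod_j|E_j|^{1/2-\gamma_j}\leq|E_k|$.
\end{proof}

\end{document}
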